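\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}

\title{On Deciding the Piano Movers' Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{piano movers' problem} asks whether a rigid body can be moved between two placements without hitting an obstacle. In its classical cases, the best algorithms are about as fast as writing down a worst-case motion. This leaves open whether the yes/no question is easier. We show that it is not, unless satisfiability of Boolean formulas can be decided exponentially faster than by exhaustive search.

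We first consider a ladder (a line segment) in $\R^d$ among obstacles with $n$ vertices. We prove a conditional lower bound of $n^{2d-2-o(1)}$, which holds even for approximating the longest movable ladder within a factor $2-\eps$. In three dimensions this matches Koltun's $O(n^{4+\eps})$ algorithm. We then prove a bound of $(mn)^{2-o(1)}$ for an $m$-gon that translates and rotates in the plane, matching the algorithm of Halperin and Sharir. Finally, for a polyhedron in space we obtain a tight bound of $(mn)^{2-o(1)}$ for translations, and a bound of $(mn)^{5-o(1)}$ for rigid motions.

The reductions grow out of the lower bound for the flipped Fr\'echet measure: we treat the two ends of a long body as two agents that must stay apart.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

In the piano movers' problem of Schwartz and Sharir~\cite{SS83}, we are given a rigid body with $m$ vertices, polyhedral obstacles with $n$ vertices, and two placements of the body. The task is to decide whether a continuous collision-free motion leads from one placement to the other. The best known algorithms explore the whole reachable part of the configuration space. This takes roughly $(mn)^2$ time for a polygon in the plane, and roughly $n^4$ time for a line segment, or \emph{ladder}, in space.

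A motion can have about that many steps, so an algorithm that prints the motion cannot be much faster. But what if we only want to know whether a motion exists? Can the question for a ladder in space be answered in, say, cubic time? Does it help to settle for an approximation? In this paper we answer these questions, under a hypothesis that is weaker than the usual hypotheses on CNF satisfiability.

Our starting point is the \emph{flipped Fr\'echet measure} of Filtser, Goswami, Mitchell and Polishchuk~\cite{FGMP24}, the largest separation that two agents, Red and Blue, can keep while traversing two curves. Their quadratic lower bound writes half of an Orthogonal Vectors instance on each curve. The need to stay apart makes the agents advance in step, and they fail exactly when both curves bend inwards at the same step. The two ends of a long rigid body are also agents that must stay apart. If the body stands between a floor and a ceiling, then Red can duck under a tooth of the ceiling, and Blue can step over a tooth of the floor, but not both at once. The configuration space thus projects to a flipped free-space diagram. A rigid body offers one more tool: its other points move by linear combinations of the positions of Red and Blue. Obstacles near those points let us draw a copy of an arbitrary Boolean formula in every cell of the diagram.

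\medskip
\noindent\textbf{Related Work.}
A ladder in the plane can be moved in $O(n^2\log n)$ time~\cite{LS87}, and even in $O(n^2)$ time~\cite{Veg90}. For an arbitrary polygon, Halperin and Sharir~\cite{HS96} gave an $O((mn)^{2+\eps})$ algorithm. The single-cell algorithm of Aronov and Sharir~\cite{AS94} gives the same bound, in expectation, for a polyhedron translating in space. The ladder in space was first treated in~\cite{SS84}, and Koltun~\cite{Kol05} solved it in $O(n^{4+\eps})$ time. For a polyhedron with all six degrees of freedom, the roadmap method~\cite{Can88} takes about $(mn)^6$ time, while a single component of the free space has complexity $O((mn)^{5+\eps})$~\cite{Bas03}.

Ke and O'Rourke~\cite{KO88} showed that a ladder may need $\Omega(n^2)$ moves in the plane and $\Omega(n^4)$ moves in space. These bounds do not apply to the decision problem. For the latter, Gajentaan and Overmars~\cite{GO95} gave quadratic lower bounds from the 3SUM hypothesis, for a ladder in the plane and for a segment translating in space. That hypothesis has now been refuted~\cite{AV26}. Fischer~\cite{Fis26} has since recovered the quadratic bound for the planar ladder from a hypothesis on arithmetic progressions ($k$-AP). This is the closest earlier result. We know of no earlier superquadratic lower bound for deciding whether a single rigid body can be moved.

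Several ingredients of our constructions come from earlier work. Two rooms separated by slotted walls appear in~\cite{GO95}. Combs and prongs are used in lower bounds for the static problem of placing one polygon inside another~\cite{BH01,KN22}. Reductions from formula satisfiability to polynomial-time problems were developed in~\cite{AHVW16}, and for the Fr\'echet distance in~\cite{AB18}. The representation of a formula by a series-parallel network of switches goes back to Shannon~\cite{Sha38}.

\medskip
\noindent\textbf{Our results.}
Assuming Hypothesis~\ref{hyp} below, we prove the following bounds for the decision problem.

\begin{center}
\begin{tabular}{llll}
\hline
Body & Lower bound & & Known upper bound\\
\hline
Ladder in $\R^2$ & $n^{2-o(1)}$ & Theorem~\ref{thm:ladder} & $O(n^2)$~\cite{Veg90}\\
Ladder in $\R^3$ & $n^{4-o(1)}$ & Theorem~\ref{thm:ladder} & $O(n^{4+\eps})$~\cite{Kol05}\\
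Polygon in $\R^2$, rigid motions & $(mn)^{2-o(1)}$ & Theorem~\ref{thm:polygon} & $O((mn)^{2+\eps})$~\cite{HS96}\\
Polyhedron in $\R^3$, translations & $(mn)^{2-o(1)}$ & Theorem~\ref{thm:space} & $O((mn)^{2+\eps})$~\cite{AS94}\\
Polyhedron in $\R^3$, rigid motions & $(mn)^{5-o(1)}$ & Theorem~\ref{thm:space} & about $(mn)^6$~\cite{Can88}\\
\hline
\end{tabular}
\end{center}

This determines the exponent in the first four rows. In the last row the bound matches the size of a single component, but not the running time of the cited algorithm. Section~\ref{sec:ladder} treats ladders in every fixed dimension, including hardness of approximation. Section~\ref{sec:polygon} treats polygons, and Section~\ref{sec:space} treats polyhedra.

\section{Moving a ladder}\label{sec:ladder}

We start with conventions for the whole paper. Every instance lies in a box, the \emph{room}, whose boundary counts as an obstacle. A \emph{motion} is a continuous family of placements that are disjoint from the obstacles. We build bodies and obstacles from segments and other flat pieces. The motions we exhibit keep an inverse-polynomial distance from the obstacles, and enlarging a body or an obstacle cannot create a motion. The pieces may therefore be thickened slightly, and the results also hold if touching is allowed. All coordinates are rationals with logarithmically many bits. Distances between tuples of parameters are in the maximum norm, and $[N]=\{0,\dots,N-1\}$.

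A \emph{formula} is a binary tree of AND and OR gates whose leaves are literals. Throughout, $\Phi$ is a formula with $v$ variables and $s\ge v$ leaves. We add a constant number of unused variables whenever we need $v$ to be divisible by a constant.

\begin{hypothesis}[Formula-SAT]\label{hyp}
There is no $\eps>0$ for which satisfiability of formulas can be decided in time $2^{(1-\eps)v}\poly(s)$.
\end{hypothesis}

Every CNF is a formula, so this follows from the same statement for CNFs of unrestricted clause width. Our reductions are deterministic. They also exclude randomized algorithms if the hypothesis holds for those.

\subsection{Drawing a formula}

\begin{lemma}\label{lem:draw}
In polynomial time one can construct a graph $\Gamma\subseteq[0,S]^2$, with $2\le S\le 5s$, made of unit edges of the integer grid. It has a \emph{source} $(0,0)$, a \emph{sink} $(S,S)$, and a \emph{switch} $(z_\ell,z_\ell)$ for each leaf $\ell$ of $\Phi$, such that:
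\begin{enumerate}[(i)]
\item The only edge at the source is horizontal, and the only edge at the sink is vertical.
\item The switch of $\ell$ has two edges. One is the only edge of $\Gamma$ on the line $x=z_\ell$, and the other is the only edge of $\Gamma$ on the line $y=z_\ell$.
\item An assignment satisfies $\Phi$ if and only if some path from the source to the sink avoids the switches of all false leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
We draw each subformula in a square $[a,b]^2$, with source $(a,a)$ and sink $(b,b)$. The drawing meets the boundary of the square only in its \emph{first edge} $(a,a)(a+1,a)$ and its \emph{last edge} $(b,b-1)(b,b)$.

A leaf is the staircase $(a,a),(a+1,a),(a+1,a+1),(a+2,a+1),(a+2,a+2)$, with $z_\ell=a+1$. For an AND gate, draw the two subformulas in $[a,c]^2$ and $[c,b]^2$. They share only $(c,c)$, so they are connected in series.

For an OR gate, draw them in $[a_1,b_1]^2$ and $[a_2,b_2]^2$, where $a_1=a+1$, $a_2=b_1+1$ and $b=b_2+1$. Add the two polygonal wires
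\[
(a,a),(a_1,a),(a_1,a_2),(a_2,a_2)\qquad\text{and}\qquad (b_1,b_1),(b_2,b_1),(b_2,b_2),(b,b_2),(b,b).
\]
The wires are disjoint. The first meets the two drawings only in their sources. The second meets the first drawing in its sink, and the second drawing in its last edge, which contains no switch. So the drawings are connected in parallel.

This proves (i) and (iii). Every edge of a wire lies on a line that bounds one of the squares, and the lines $x=z_\ell$ and $y=z_\ell$ bound none. This proves (ii). A leaf contributes $2$ to $S$, and a gate at most $3$.
\end{proof}

\subsection{The construction}

\begin{theorem}[Ladders]\label{thm:ladder}
Let $d\ge2$ and $\eps>0$. Unless Hypothesis~\ref{hyp} fails, no $O(n^{2d-2-\eps})$ time algorithm decides whether a ladder in $\R^d$ can be moved between two vertical placements. This holds when the obstacles inside the room are disjoint, horizontal and convex. The same bound holds for approximating within a factor $2-\eps$ the greatest length of a ladder that can be moved between vertical placements with two given centers.
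\end{theorem}

Let $g=d-1$. We write points as $(x,z)\in\R^g\times\R$ and call $z$ the height. Split the variables into $g$ red and $g$ blue groups of equal size. Index the assignments of each group by $[N]$, where $N=2^{v/(2g)}$.

For the $c$th red group and $i\in[N]$, let $X_c(i)$ be $\{0,\dots,S\}$ with $z_\ell$ removed for every leaf $\ell$ that $i$ makes false. Define $Y_c(j)$ likewise for the $c$th blue group. For integers outside $[N]$, these sets are empty. For $\sigma=(i,j)\in\Z^g\times\Z^g$, let $\Gamma_\sigma$ consist of the vertical edges of $\Gamma$ whose abscissa lies in every $X_c(i_c)$, and the horizontal edges whose ordinate lies in every $Y_c(j_c)$. By Lemma~\ref{lem:draw},
\begin{equation}\label{eq:conn}
\Gamma_\sigma\text{ connects the source to the sink}\iff \sigma\in[N]^{2g}\text{ and }\sigma\text{ satisfies }\Phi .
\end{equation}

Let $K=\max\{4S,\lceil 10/\eps\rceil\}$, and put
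\[
M=4KS,\quad \eta=\frac1{100K},\quad W=10MN,\quad \Lambda=2000gK^2W^2,\quad H=(K-1)\Lambda,\quad H'=(K+1)\Lambda .
\]
The room is $[-W,W]^g\times[-9H,9H]$. The start and target are vertical, with centers $(0,-6H)$ and $(0,6H)$. The length $L$ of the ladder may be any number with
\begin{equation}\label{eq:L}
2H'+2g+1\le L\le 4H-2g .
\end{equation}
The room is so narrow that every placement has vertical extent at least $L-4gW^2/L\ge L-1$.

We describe the line supporting the ladder by $(p,q)\in\R^g\times\R^g$, where $(p,H)$ and $(-q,-H)$ lie on the line. Thus $p$ is the position of Red and $q$ is that of Blue. At height $z$ the line passes through
\[
x(z)=\frac{(H+z)\,p-(H-z)\,q}{2H}.
\]
The copy of the drawing that belongs to $\sigma=(i,j)$ is given by the isometry
\[
\iota_\sigma(x,y)=(Mi+x\one,\;Mj+y\one),\qquad \one=(1,\dots,1).
\]

\medskip
\noindent\textbf{Screens.}
Define
\begin{align*}
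\Psi_{\rm v}&=\{Kx+y : (x,y)\text{ lies on a vertical edge of }\Gamma\},\\
\Psi_{\rm h}&=\{x+Ky : (x,y)\text{ lies on a horizontal edge of }\Gamma\}.
\end{align*}
The obstacles form six \emph{screens}. Each has a height $z$, a \emph{reading} $w=\kappa\,x(z)$ with $\kappa\in\{\pm1,\pm(K-1)\}$, and sets $Z_1,\dots,Z_g\subseteq\R$:
\begin{center}
\begin{tabular}{lrll}
\hline
Screen & Height & Reading $w$ & $Z_c$\\
\hline
exit & $3H$ & $2p+q$ & $3S+M\Z$\\
upper & $H'$ & $Kp+q$ & $\Psi_{\rm v}+M\Z$\\
upper & $H$ & $p$ & $\bigcup_i\,(Mi+X_c(i))$\\
lower & $-H$ & $q$ & $\bigcup_j\,(Mj+Y_c(j))$\\
lower & $-H'$ & $p+Kq$ & $\Psi_{\rm h}+M\Z$\\
entry & $-3H$ & $p+2q$ & $M\Z$\\
\hline
\end{tabular}
\end{center}
A line \emph{fits} a screen \emph{within $\delta$} if the $2g-1$ quantities
\[
\dist(w_c,Z_c)\quad(1\le c\le g),\qquad \dist(w_c-w_1,M\Z)\quad(2\le c\le g)
\]
are all at most $\delta$. For the $k$th of these quantities we place an obstacle at height $z+k$. It consists of all $x\in[-W,W]^g$ for which the quantity, evaluated at $w=\kappa x$, is at least $\eta$. This is a union of $O(KNS^2)$ disjoint parallel convex bars. Hence $n\le N\poly(s)$.

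Along the line of any placement, each coordinate of $x(z)$ has slope at most $2W/\Lambda$. Between heights $z$ and $z+2g$, each of the quantities therefore changes by at most $8gKW/\Lambda\le\eta/2$. Two consequences are all we need. A ladder whose line fits a screen within $0$ misses its bars. A collision-free ladder that spans the heights $[z,z+2g]$ fits the screen within $2\eta$.

\subsection{Correctness}

\begin{lemma}\label{lem:yes}
If $\Phi$ is satisfiable, then the ladder can be moved.
\end{lemma}

\begin{proof}
Let $\sigma$ satisfy $\Phi$, and take a path in $\Gamma_\sigma$ from the source to the sink. If $(x,y)$ lies on a horizontal edge of the path, then the line $\iota_\sigma(x,y)$ fits both lower screens within $0$. On a vertical edge it fits both upper screens. Moreover, $\iota_\sigma(0,0)$ fits the entry screen and $\iota_\sigma(S,S)$ fits the exit screen. We only use lines with $p,q\in[0,MN]^g$. These satisfy $|x_c(z)|\le 9MN<W$ throughout the room.

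Keeping the center at height $-6H$, move the line to $\iota_\sigma(0,0)$. Slide the ladder along this line until its top end has height $H$. This is possible because the first edge of the path is horizontal.

To follow a horizontal edge, keep the top end at height $H$. By~\eqref{eq:L} the bottom end has height at least $-3H+2g$, so only the lower screens are in reach. To follow a vertical edge, keep the bottom end at height $-H+2g$. The top end then has height at most $3H$, so only the upper screens are in reach. At a corner of the path the line fits all four of these screens, and the ladder slides from one position to the other.

The last edge is vertical. At the sink, slide up through the exit screen until the center has height $6H$, and move to the target.
\end{proof}

For the converse, we show that the ladder cannot leave a copy of the drawing.

\begin{lemma}\label{lem:local}
Suppose that $(p,q)$ is within distance $1$ of $\iota_\sigma([0,S]^2)$, and fits both upper screens or both lower screens within $2\eta$. Then $(p,q)$ is within distance $1/10$ of $\iota_\sigma(\Gamma_\sigma)$.
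\end{lemma}

\begin{proof}
By symmetry, consider the upper screens. The screen at height $H$ gives $|p_c-Mi_c-x_c|\le2\eta$ for some $x_c\in X_c(i_c)$. Its conditions on $p_c-p_1$ force all the integers $x_c$ to have a common value $x$. So every vertical edge of $\Gamma$ with abscissa $x$ belongs to $\Gamma_\sigma$.

Put $y_c=q_c-Mj_c\in[-1,S+1]$. Modulo $M$, the number $Kp_c+q_c$ is within $2K\eta$ of $Kx+y_c$. The screen at height $H'$ now gives a point $(x',y')$ on a vertical edge of $\Gamma$ with
\[
|K(x-x')+y_1-y'|\le(2K+2)\eta,\qquad |y_c-y_1|\le(4K+2)\eta .
\]
The screen gives these inequalities modulo $M$, and they hold outright because both left sides are at most $M/2$. Since $x'$ is an integer and $K>S+2$, we get $x'=x$. Hence $(x,y')\in\Gamma_\sigma$, and $(p,q)$ is within $(6K+4)\eta\le1/10$ of $\iota_\sigma(x,y')$.
\end{proof}

\begin{lemma}\label{lem:no}
If the ladder can be moved, then $\Phi$ is satisfiable.
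\end{lemma}

\begin{proof}
Let $\tau_1$ be the first time at which the top end has height $3H+2g$. Let $\tau_0$ be the last earlier time at which the bottom end has height $-3H$. The vertical extent is at least $2H'+2g$. So during $[\tau_0,\tau_1]$ the bottom end is below height $H$, and the top end is above height $-H+2g$. Also, at each moment the top end has height at least $H'+2g$, or the bottom end has height at most $-H'$. Thus the ladder always spans both upper screens or both lower screens. At time $\tau_0$ it spans the entry screen and the lower screens. At time $\tau_1$ it spans the exit screen.

Consider time $\tau_0$. By the screen at height $-H$, the vector $q$ is within $2\eta$ of $Mj+y\one$, for some $j\in\Z^g$ and some integer $y\in[0,S]$. By the entry screen, $p$ is within $6\eta$ of $Mi-2y\one$ for some $i\in\Z^g$. By the screen at height $-H'$, the number $(K-2)y$ is within $(2K+8)\eta<1/10$ of $x'+Ky'$, for some point $(x',y')$ on a horizontal edge. (Again the modulus $M$ is too large to matter.) So $K(y-y')$ is within $1/10$ of $x'+2y\in[0,3S]$. As $K>3S+1$, this forces $y=y'$, and then $y=0$. Hence $(p,q)$ is within $6\eta$ of $\iota_\sigma(0,0)$, where $\sigma=(i,j)$.

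By Lemma~\ref{lem:local} and continuity, $(p,q)$ stays within $1/10$ of $\iota_\sigma(\Gamma_\sigma)$ until time $\tau_1$. Different components of $\Gamma_\sigma$ are at distance at least $1$, so it stays near a single component. This component comes closer than $1$ to the source, and therefore contains it. At time $\tau_1$, let $(x,y)$ be a point of the component whose image is within $1/10$ of $(p,q)$. The exit screen gives $2x+y\ge3S-3/10-2\eta$. So the component also contains the sink, and $\sigma$ satisfies $\Phi$ by~\eqref{eq:conn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
We may assume $\eps<1$. The instance is built in $N\poly(s)$ time. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, an $O(n^{2g-\eps})$ algorithm would decide satisfiability in time $2^{(1-\eps/(2g))v}\poly(s)$.

The obstacles do not depend on $L$, and a shorter ladder can follow any motion of a longer one. So the greatest feasible length is at least $4H-2g$ if $\Phi$ is satisfiable, and at most $2H'+2g+1$ otherwise. The ratio of these numbers exceeds $2-5/K>2-\eps$.
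\end{proof}

\noindent\textbf{Remark.}
For $d=2$ the workspace has many holes. We do not know whether the motion of a ladder inside a simple polygon can be decided in strongly subquadratic time.

\section{Moving a polygon in the plane}\label{sec:polygon}

We now let the body carry part of the input. A comb with $N_1$ closely spaced prongs, sliding past $N_2$ widely spaced obstacles, has $N_1N_2$ distinguishable positions. However, a comb cannot pass through a screen, so we lose the two rooms in which the ladder could choose an assignment freely. Instead, we make the polygon visit every assignment and verify $\neg\Phi$ on each one.

\begin{theorem}[Polygons]\label{thm:polygon}
Let $\gamma,\eps>0$. Unless Hypothesis~\ref{hyp} fails, no $O((mn)^{2-\eps})$ time algorithm decides whether a simple $m$-gon can be moved between two placements among obstacles with $n$ vertices, even if $m=\Theta(n^\gamma)$.
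\end{theorem}

We first define an abstract diagram of floors and ceilings, and then build a polygon that realizes it.

\subsection{A diagram of floors and ceilings}

A \emph{configuration} is a triple $(p,q,t)$ of reals. As before, $p$ and $q$ are the positions of Red and Blue. The number $t$ is the vertical shift of the body.

\begin{definition}
Let $\varphi$ be one of the \emph{readings} $p$, $q$ and $p-q$, let $Z$ be a closed interval, and let $\theta\in\R$. A \emph{ceiling} at level $\theta$ on $\varphi\in Z$ forbids the configurations with $\varphi\in Z$ and $t\ge\theta$. A \emph{floor} forbids those with $\varphi\in Z$ and $t\le\theta$.

A configuration is \emph{safe} if, for every floor and ceiling, the pair $(\varphi,t)$ is at distance at least $1/2$ from the forbidden pairs. It is \emph{admissible} if it is not forbidden after every interval is shortened by $0.1$ at both ends, every ceiling is raised by $0.1$, and every floor is lowered by $0.1$.
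\end{definition}

\noindent\textbf{The formula.}
By Spira's theorem~\cite{Spi71}, a formula with $s$ leaves has an equivalent formula of depth $O(\log s)$, which can be found in polynomial time. Apply this to $\neg\Phi$, and pad the result using $F=F\vee F=F\wedge F$. We obtain a complete binary tree $F$ of depth $2h\ge2$ whose levels alternate between OR and AND, with an OR at the root. Here $E=2^h$ is at most $\poly(s)$.

A leaf is written $\ell(\alpha,\beta)$, where $\alpha,\beta\in[E]$ record in binary the choices made at the OR gates and at the AND gates. A \emph{block} of size $2^j$ is a set of $2^j$ consecutive elements of $[E]$ that starts at a multiple of $2^j$. Two blocks $I,J$ of equal size determine a subformula $F_{I,J}$. For size $1$ it is a leaf. For larger sizes,
\begin{equation}\label{eq:rec}
F_{I,J}=\bigvee_{I'\text{ a half of }I}\ \ \bigwedge_{J'\text{ a half of }J}F_{I',J'} .
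\end{equation}

Give half of the variables to Red and half to Blue. Index their assignments by $a,b\in[N]$, where $N=2^{v/2}$. Put
\[
G=10(E+1),\quad D=2GE,\quad M=DE,\quad W=10MN,\quad z(\alpha,\beta)=G\beta+10(\alpha+1).
\]
The numbers $z(\alpha,\beta)$ are distinct multiples of $10$, and $G\beta+10\le z(\alpha,\beta)\le G(\beta+1)-10$.

\medskip
\noindent\textbf{The diagram.}
\emph{Lane} $\lambda\in\Z$ is the line $p-q=D\lambda$. \emph{Wall} $\lambda$ is the strip $p-q\in[D(\lambda-1)+1,\,D\lambda-1]$ between lanes $\lambda-1$ and $\lambda$. \emph{Band} $\mu$ consists of the lanes $\mu E+\alpha$ with $\alpha\in[E]$. Let $\nu(\lambda)$ be the exponent of $2$ in $\lambda$. In the list below, $-2NE\le\lambda<2NE$.

\begin{enumerate}[(1)]
\item If $E\nmid\lambda$, then wall $\lambda$ has a ceiling at level $-2\nu(\lambda)$.
\item If $\lambda=\mu E$, then wall $\lambda$ has a ceiling at level $-2h$ for even $\mu$, and a floor at level $5$ for odd $\mu$.
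\item For each $b\in[N]$ and each block $\{\beta,\dots,\beta+2^j-1\}$ with $j\ge1$, there is a floor at level $3-2j$ on $q\in Mb+[G\beta+1,\,G(\beta+2^j)-1]$.
\item There is a floor at level $1-2h$ on $q\in[-2W,MN+1]$, and a ceiling at level $4$ on $q\in[-1,2W]$.
\item For each leaf $\ell(\alpha,\beta)$ and each $a\in[N]$ that does not make it true, there is a \emph{red tooth}: a ceiling at level $2$ on $p\in Ma+D\alpha+z(\alpha,\beta)+[-2,2]$. For each $b\in[N]$ that does not make it true, there is a \emph{blue tooth}: a floor at level $3$ on $q\in Mb+z(\alpha,\beta)+[-2,2]$.
\end{enumerate}
An assignment never makes true a literal that belongs to the other agent. So both teeth are present exactly when the leaf is false under $(a,b)$. The start is $(-MN/2,\,MN/2,\,3/2)$, on lane $-NE$. The target is $(MN/2,\,-MN/2,\,3/2)$, on lane $NE$.

\begin{lemma}\label{lem:safe}
If $\Phi$ is unsatisfiable, then a path of safe configurations joins the start to the target, with $|p|,|q|\le3MN$ and $|t|\le 2h+4$.
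\end{lemma}

\begin{proof}
We use two kinds of moves.

\emph{Along a lane.} At $t=3/2$ only blue teeth are in the way. Consider the blue tooth of $\ell(\alpha,\beta)$ and $b$, approached on a lane of band $\mu$. We try to pass it at $t=7/2$, rising and descending at distance $4$ from its center. On a lane we have $p\equiv q\pmod D$, so only a red tooth of the same leaf can interfere. Comparing positions modulo $M$, it can do so only on lane $\mu E+\alpha$, and it is then the tooth of $a=b+\mu$. So the move fails only if we are on that lane, $a\in[N]$, and the leaf is false under $(a,b)$.

\emph{Between lanes.} Let $q=Mb+G\beta$, where $0\le\beta\le E$ is divisible by $2^j$ and $j\le h$. The floors on this value of $q$ have level at most $1-2j$. The walls inside a block of $2^j$ lanes have ceilings at level at least $2-2j$. So at $t=3/2-2j$ we can move between any two lanes of the block.

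Fix $\mu$ and $b$, and let $a=b+\mu$. If $a\notin[N]$, regard all leaves as true. Suppose that $F_{I,J}$ is true under $(a,b)$, where $J=\{\beta,\dots,\beta+2^j-1\}$. We claim that we can travel from $q=Mb+G\beta$ to $q=Mb+G(\beta+2^j)$ using the lanes $\mu E+I$. For $j=0$ this is a move along a lane. For $j>0$, choose $I'$ by~\eqref{eq:rec}, traverse the two halves of $J$ by induction, and change lanes inside $I'$ between them.

Since $F$ is always true, we can traverse every $b\in[N]$ in every band. Hence in each band, all points on its lanes with $t=3/2$ and $q\in\{0,M,\dots,MN\}$ are connected to each other.

It remains to cross wall $\mu E$ from lane $\mu E-1$. For even $\mu$, go to $q=MN+5$, descend to $t=-2h-1/2$, and increase $p$ by $D$. For odd $\mu$, go to $q=-5$, rise to $t=11/2$, and decrease $q$ by $D$. In the latter move $p\equiv-5\pmod D$, so no red tooth is near. The start is one of the above points of band $-N$, and the target is reached along lane $NE$ from $q=0$.
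\end{proof}

\begin{lemma}\label{lem:adm}
If a path of admissible configurations with $|q|\le W+1$ joins the start to the target, then $\Phi$ is unsatisfiable.
\end{lemma}

\begin{proof}
Fix $a,b\in[N]$ and let $\mu=a-b$. The \emph{strip} of a block $I$ is the set where
\[
p-q\in M\mu+[D\min I-1.1,\ D\max I+1.1].
\]
The \emph{range} of a block $J$ is the interval $Mb+[G\min J+2,\ G(\max J+1)-2]$.

We claim that if $|I|=|J|=2^j$, and an admissible path stays in the strip of $I$ while $q$ covers the range of $J$, then $F_{I,J}$ is true under $(a,b)$.

Let $j=0$, $I=\{\alpha\}$ and $J=\{\beta\}$. When $q=Mb+z(\alpha,\beta)$, the value of $p$ is within $1.1$ of $Ma+D\alpha+z(\alpha,\beta)$. If the leaf were false, its two teeth would give $t<2.1$ and $t>2.9$.

For $j>0$, pass to a subpath on which $q$ stays in the range of $J$ and still covers it. By (3), $t>2.9-2j$ on this subpath. The wall between the two halves of $I$ has a ceiling at level $2-2j$, so the subpath stays in the strip of one half $I'$. It covers the ranges of both halves of $J$. The claim follows by induction and~\eqref{eq:rec}.

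Along the given path, $p-q$ goes from $-MN$ to $MN$. So some subpath crosses the strip of $[E]$ from one side to the other without leaving it. Its two ends lie in the shortened walls $\mu E$ and $(\mu+1)E$. By (2), one end has $t<0.1-2h$ and the other has $t>4.9$. By (4), the former has $q>MN$ and the latter has $q<0$. The claim with $I=J=[E]$ shows that $F$ is true under $(a,b)$. As $a$ and $b$ were arbitrary, $\Phi$ is unsatisfiable.
\end{proof}

\subsection{Realizing the diagram}

Write $N=N_1N_2$, where $N_1,N_2\ge2$ are powers of two. Write an index as $a=a_1+N_1a_2$ with $a_1\in[N_1]$, so that the value of each variable is a binary digit of $a_1$ or of $a_2$.

A \emph{rack} is a family of floors, or of ceilings, with a common reading and level, whose intervals are $u+Z$ for $u\in U$ and $Z\in\mathcal V$. Here $U\subseteq M\cdot[N_1]$, and $\mathcal V$ is a set of at most $4N_2$ disjoint intervals in $[-2W,2W]$.

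The diagram consists of $r\le4E^2$ racks. Each item of (4) is a rack with $U=\{0\}$. The other items come in families of translates, by multiples $Ma$, of one interval shorter than $M$. Whether a translate is present depends only on $a_1$ or only on $a_2$. This includes the parity condition in (2).

\medskip
\noindent\textbf{The polygon.}
Let $T=2h+6$, so that $10Tr\le W$. Let $H=CW^2$ for a large constant $C$. The room is $[-5W,5W]\times[-2H-T,2H+T]$. In its reference placement, the body has a spine $\{-4W\}\times[-2H,2H]$. It has horizontal arms over $[-4W,4W]$, at heights $\pm2H$ and at one further height for each rack.

Consider rack number $\rho\in\{1,\dots,r\}$, with reading $\varphi$ and level $\theta$. Let $(y_\varphi,c_\varphi)$ be $(H,1)$, $(0,\frac12)$ or $(-H,-1)$, according as $\varphi$ is $p$, $p-q$ or $q$. The arm of the rack has height $y_\rho=y_\varphi+10T\rho$. For each $u\in U$ it carries a vertical prong of length $3T$ at abscissa $-c_\varphi u$. The prongs point up for ceilings and down for floors. For each $Z\in\mathcal V$ there is an obstacle
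\[
c_\varphi Z\times\{y_\rho\pm3T+\theta\},
\]
with the plus sign for ceilings. The body is a tree, and a slight thickening makes it a simple polygon. We have $m=O(rN_1)$ and $n=O(rN_2)$.

Suppose that this arm is translated by $(c_\varphi\varphi,t)$, with $|t|\le T+1$. Then one of its prongs hits an obstacle exactly when the rack forbids $(\varphi,t)$. It remains to check that a rigid motion of the whole body moves each arm almost in this way.

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
A placement is a rotation by an angle $\omega$ about the origin, followed by a translation by $(\xi,t)$. Its configuration is $(p,q,t)$, where
\[
p=\xi-H\sin\omega,\qquad -q=\xi+H\sin\omega .
\]
Thus $c_\varphi\varphi=\xi-y_\varphi\sin\omega$ for all three readings. The start and target have $\omega=0$.

The spine fits in the room, so $|\sin\omega|\le 2.5W/H$. By continuity, $\cos\omega>0$ during any motion, and so $1-\cos\omega\le\sin^2\omega$. A body point $(x,y)$ is displaced by
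\[
\bigl(\xi-y\sin\omega-x(1-\cos\omega),\ \ t+x\sin\omega-y(1-\cos\omega)\bigr).
\]
On the arm and prongs of a rack, $|x|$ and $|y-y_\varphi|$ are $O(W)$. So the displacement is within $O(W^2/H)$ of $(c_\varphi\varphi,t)$. We choose $C$ so that all errors of this order are below $1/100$.

The two outer arms keep $|p|,|q|\le W+1$ and $|t|\le T+1$. Hence the spine stays to the left of all obstacles, the arms meet no obstacle, and the prongs of a rack can meet only the obstacles of that rack. It follows that every placement of a motion has an admissible configuration. Conversely, the configurations of Lemma~\ref{lem:safe} determine a continuous family of placements that avoid the obstacles. These placements lie in the room, since they displace no point horizontally by more than $6MN+1<W$, or vertically by more than $T-1$.

By Lemmas~\ref{lem:safe} and~\ref{lem:adm}, a motion exists if and only if $\Phi$ is unsatisfiable. Choose $N_1=\Theta(N_2^\gamma)$, and add redundant vertices so that $m=\Theta(n^\gamma)$. Then $mn\le2^{v/2}\poly(s)$, and the instance is built within the same bound. For $\eps<1$, an $O((mn)^{2-\eps})$ algorithm would decide satisfiability in time $2^{(1-\eps/2)v}\poly(s)$.
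\end{proof}

\noindent\textbf{Remark.}
Taking $N_1=2$ or $N_2=2$ also excludes every running time $O(m^an^b)$ with $\min\{a,b\}<2$.

\section{Moving a polyhedron in space}\label{sec:space}

In space a comb can be held from the side, so it can pass through a row of obstacles. This lets us use the vertical direction as one axis of the drawing $\Gamma$. Each remaining degree of freedom chooses a part of the assignment.

\begin{theorem}[Polyhedra]\label{thm:space}
Let $\gamma,\eps>0$. Consider a connected polyhedron with $m$ vertices among obstacles with $n$ vertices in $\R^3$, where $m=\Theta(n^\gamma)$. Unless Hypothesis~\ref{hyp} fails, the existence of a motion between two placements cannot be decided
\begin{itemize}
\item in time $O((mn)^{2-\eps})$, if the polyhedron may only translate;
\item in time $O((mn)^{5-\eps})$, if it may translate and rotate.
\end{itemize}
\end{theorem}

\subsection{A diagram of windows}

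For rigid motions we use $k=5$ coordinates $\varphi_1,\dots,\varphi_5$, and the \emph{linked pairs} $(1,2),(1,3),(1,4),(4,5)$. For translations we use the $k=2$ coordinates $\varphi_1,\varphi_4$, and the linked pair $(1,4)$. A configuration consists of these coordinates and a vertical shift $t$. A \emph{reading} is a coordinate, or the difference of a linked pair.

A \emph{window} forbids the pair $(\varphi,t)$, for one reading $\varphi$, to lie in a given axis-parallel rectangle. In this section, a configuration is \emph{safe} if each such pair is at distance at least $0.01$ from its rectangle. It is \emph{admissible} if each pair avoids its rectangle shrunk by $0.001$ on every side.

Take $\Gamma$ from Lemma~\ref{lem:draw}. Let $\Gamma^+$ be $\Gamma$ together with a downward ray from the source and an upward ray from the sink. Split the variables into $k$ equal groups, one for each coordinate, and index the assignments of a group by $[N]$, where $N=2^{v/k}$. Put $M=S+2$ and $T=S+3$. A number $W\ge100MN$ is fixed below. The windows are as follows.

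\begin{enumerate}[(1)]
\item For each $i\in[N]$ and each point $(x,y)$ of $\frac12\Z^2\cap[-1,S+1]^2$ that is not on $\Gamma^+$, forbid $(\varphi_1,t)\in(Mi+x,y)+[-0.3,0.3]^2$.
\item For each linked pair $(c,c')$ and each integer $-2N\le i<2N$, forbid $\varphi_c-\varphi_{c'}\in Mi+[0.01,M-0.01]$ when $t\in[-1,S+1]$.
\item For each $c$, forbid $\varphi_c\in[-3W,-1]$ and $\varphi_c\in[MN-1,3W]$ when $t\in[-1,S+1]$.
\item Whenever assignment $i$ of group $c$ makes a leaf $\ell$ false, forbid $(\varphi_c,t)\in(Mi+z_\ell,z_\ell)+[-0.3,0.3]^2$.
\end{enumerate}
At the start and target all $\varphi_c$ are $0$, and $t$ is $-2$ and $S+2$, respectively.

\begin{lemma}\label{lem:windows}
If $\Phi$ is satisfiable, then a safe path with $0\le\varphi_c\le MN$ and $-2\le t\le S+2$ joins the start to the target. If an admissible path with $|\varphi_c|\le W+1$ joins them, then $\Phi$ is satisfiable.
\end{lemma}

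\begin{proof}
Let $(i_c)$ satisfy $\Phi$. At $t=-2$, move to $\varphi_c=Mi_c$. Then let $(x,t)$ follow a path in $\Gamma^+$ that avoids the false switches, with $\varphi_c=Mi_c+x$. At $t=S+2$, move to the target. All these configurations are safe.

Conversely, take a subpath on which $t$ goes from $-1/2$ to $S+1/2$ and stays between these values. A \emph{pixel} is a closed square of side $1/2$ centered at a point of $\frac12\Z^2$. By (3) and (1), the point $(\varphi_1,t)$ touches only pixels centered on the copies $\Gamma^++(Mi,0)$ with $i\in[N]$. These copies are at distance at least $2$ from each other, so only one index $i=i_1$ occurs.

The touched pixels are connected through shared sides, since a point at a corner touches all four pixels there. Two points of $\frac12\Z^2\cap\Gamma^+$ whose pixels share a side are joined within $\Gamma^+$. So the centers of the touched pixels, shifted by $(-Mi_1,0)$, trace a path in $\Gamma^+$ from the lower ray to the upper ray.

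By (2) and continuity, there are fixed integers $i_c$ such that $\varphi_c-Mi_c$ stays within $0.022$ of $\varphi_1-Mi_1$. The latter lies in $[-\frac14,S+\frac14]$, so (3) gives $i_c\in[N]$. Since $0.25+0.022<0.299$, item (4) shows that the pixel of a switch that is false under $(i_c)$ is never touched. By Lemma~\ref{lem:draw}, $(i_c)$ satisfies $\Phi$.
\end{proof}

\subsection{Realizing the diagram}

Write $N=N_1N_2$ as in Section~\ref{sec:polygon}. The windows again fall into $r=O(S^2)$ racks. A rack has a reading $\varphi$ and an interval $\Theta$, and it forbids $(\varphi,t)\in(u+Z)\times\Theta$ for $u\in U\subseteq M\cdot[N_1]$ and $Z\in\mathcal V$. Here $\mathcal V$ is a set of at most $4N_2$ disjoint intervals in $[-3W,3W]$. For a large constant $C$, put
\[
W=100(MN+rT),\qquad H_1=CW^2,\qquad H=CH_1^2 .
\]
The body contains the four vertical faces of the box
\[
B=[-10W,10W]\times[-3H_1,3H_1]\times[-2H,2H].
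\]
The room is $B$ enlarged by $W$ on each vertical side, and by $T$ at the top and bottom.

\medskip
\noindent\textbf{Readings.}
For a placement $o\mapsto Ro+\xi$, let $\Delta(o)=Ro+\xi-o$ be the displacement of the point $o$. Put $t=\xi_3$ and
\begin{gather*}
\varphi_1=\Delta_x(0,0,H),\qquad \varphi_2=-\Delta_x(0,0,-H),\qquad \varphi_3=-\Delta_x(0,2H_1,H),\\
\varphi_4=\Delta_y(0,0,H),\qquad \varphi_5=-\Delta_y(0,0,-H).
\end{gather*}
Since $\Delta$ is affine,
\[
\varphi_1-\varphi_2=2\Delta_x(0,0,0),\qquad \varphi_1-\varphi_3=2\Delta_x(0,H_1,H),\qquad \varphi_4-\varphi_5=2\Delta_y(0,0,0).
\]
Also, $\varphi_1-\varphi_4$ depends only on $\Delta(0,0,H)$. So every reading equals $\langle e,\Delta(o)\rangle$ for a point $o\in B$ and a horizontal integer vector $e$ with $1\le\|e\|_1\le2$.

\medskip
\noindent\textbf{Combs.}
Consider rack number $\rho$, whose reading is given by $o$ and $e$. Let $e^\perp$ be $e$ turned horizontally by a right angle. Use the horizontal coordinates $X=\langle e,\cdot-o\rangle$ and $Y=\langle e^\perp,\cdot-o\rangle$.

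At height $z_\rho=o_z+10T\rho$, add to the body the chord $\{Y=3W\}$ of $B$. For each $u\in U$, attach to it a peg $\{X=-u,\ |Y|\le3W\}$. For each $Z\in\mathcal V$, add as an obstacle the vertical rectangle
\[
\{X\in Z,\ \ Y=0,\ \ z\in z_\rho+\Theta\}.
\]
The body is connected, $m=O(rN_1)$, and $n=O(rN_2)$. Suppose that the comb is translated by $\varphi$ in $X$, by less than $3W$ in $Y$, and by $t$ in height. Then a peg hits one of these rectangles exactly when the rack forbids $(\varphi,t)$.

\begin{proof}[Proof of Theorem~\ref{thm:space}]
We treat rigid motions; for translations the same argument applies with $R=I$. During a motion, the image of $B$ lies in the room. Comparing widths in the $x$ and $y$ directions gives
\[
|R_{12}|\le 4W/H_1,\qquad |R_{13}|\le6W/H,\qquad |R_{23}|\le2H_1/H .
\]
The matrix $R$ is orthogonal and moves continuously from the identity. Therefore
\begin{gather*}
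\|R-I\|=O(W/H_1),\qquad 1-R_{22}=O(W^2/H_1^2),\\
|R_{31}|+|R_{32}|=O(H_1/H),\qquad 1-R_{33}=O(H_1^2/H^2).
\end{gather*}
These estimates have three consequences. Every point of $B$ has vertical displacement $t+O(1/C)$. The displacements of two points at distance $O(W)$ differ by $O(1/C)$. Finally, $\Delta_x$ varies by $O(1/C)$ along a segment of $B$ in the $x$ direction, and so does $\Delta_y$ along a segment in the $y$ direction. Both ends of such a segment stay in the room, so $|\Delta_x|,|\Delta_y|\le W+1$ on $B$. Likewise $|t|\le T+1$.

Hence the faces and chords never reach an obstacle, and the pegs of a rack can reach only its own obstacles. Up to an error $O(1/C)$, these pegs are translated by $\varphi$ in $X$, by at most $2W+2$ in $Y$, and by $t$ in height. For large $C$, every placement of a motion therefore has an admissible configuration.

Conversely, consider the safe path of Lemma~\ref{lem:windows}. The equations
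\[
\varphi_1=\xi_1+HR_{13},\quad \varphi_2=HR_{13}-\xi_1,\quad \varphi_3=-\varphi_1-2H_1R_{12},\quad \varphi_4=\xi_2+HR_{23},\quad \varphi_5=HR_{23}-\xi_2
\]
determine $\xi_1,\xi_2,H_1R_{12},HR_{13},HR_{23}$ linearly, each of absolute value at most $MN$. The small entries $R_{13}$ and $R_{23}$ determine the third column of a rotation near the identity. Then $R_{12}$ determines its second column, and hence the rotation, continuously. The estimates above apply to this rotation. Every horizontal displacement on $B$ is at most $6MN+1<W$ in each coordinate, so the body stays in the room. Since the path is safe, the pegs miss the obstacles.

Thus a motion exists if and only if $\Phi$ is satisfiable. Choosing $N_1=\Theta(N_2^\gamma)$ and padding as before gives $m=\Theta(n^\gamma)$ and $mn\le2^{v/k}\poly(s)$. For $\eps<1$, an $O((mn)^{k-\eps})$ algorithm would decide satisfiability in time $2^{(1-\eps/k)v}\poly(s)$.
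\end{proof}

\noindent\textbf{Remark.}
The bodies in this section are far from convex. For convex bodies in space, Theorem~\ref{thm:ladder} gives $n^{4-o(1)}$. We leave open whether the exponent $5$ is needed for them as well.

\end{document}
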